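\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\vphi}{\varphi}
\newcommand{\veps}{\varepsilon}

\begin{document}

\title[Wasserstein rates for Kac-like equations]{A short proof of the Wasserstein convergence rates for Kac-like kinetic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider one-dimensional kinetic equations of Kac type whose steady states are scale mixtures of $\alpha$-stable laws. Bassetti and Perversi obtained exponential rates of convergence to equilibrium for these equations in the Wasserstein distances $d_p$, $p>\alpha$, by induction on the order $p$. We give a short proof that needs no such induction. The distance $d_p$ satisfies a linear integral inequality whose only source term is $d_1$, and $d_1$ can be estimated directly. For $\alpha<2$ this yields the known rates, with explicit constants proportional to the initial distance. For $\alpha=2$ it yields the known rates and in many cases better ones.
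\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the long-time behaviour, measured in Wasserstein distances, of the probability measures $\mu_t$ on $\R$ that solve
\begin{equation}\label{eq}
\partial_t\mu_t+\mu_t=Q^+(\mu_t,\mu_t),\qquad \mu_0=\bar\mu_0 .
\end{equation}
Here $Q^+(\mu,\mu)$ is the law of $LY+RY'$, where $(L,R)$ is a given random vector, $Y$ and $Y'$ have law $\mu$, and $(L,R)$, $Y$, $Y'$ are independent.

One may think of $Y$ and $Y'$ as the velocities of two particles about to collide. Kac's model \cite{Kac} is the case in which $(L,R)$ is uniform on the unit circle. Other choices describe inelastic collisions \cite{PT} or the exchange of wealth between traders \cite{MT}. The behaviour of the solution is governed by the exponent $\alpha\in(0,2]$ for which $\E[|L|^\alpha+|R|^\alpha]=1$.

For non-negative $L$ and $R$, Bassetti, Ladelli and Matthes \cite{BLM} showed that initial data in the domain of normal attraction of an $\alpha$-stable law lead, under suitable conditions, to a weak limit $\mu_\infty$ that is a scale mixture of that law. See \cite{BCG} for an analytic approach. Rates in Wasserstein distances of order at most two appear in \cite{BL,BLM}, and in \cite{GR} for Kac's model. Distances of arbitrary order were treated by Bassetti and Perversi \cite{BP}. Their main result (Theorems 3.3, 3.4 and 3.10, in the numbering of the arXiv version, which we use throughout) reads as follows.

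\smallskip
{\it Let $L,R\ge0$ satisfy $\E[L^\alpha+R^\alpha]=1$ and $\E[L^p+R^p]<1$ with $p>\alpha$. Let $\bar\mu_0$ lie in the domain of normal attraction of an $\alpha$-stable law, with the centering conditions of Section~\ref{sec:steady} if $\alpha\ge1$. If $d_p(\bar\mu_0,\mu_\infty)$ is finite, then $d_p(\mu_t,\mu_\infty)$ decays exponentially, at an explicit rate that depends only on $p$ and on the law of $(L,R)$.}
\smallskip

The proof in \cite{BP}, the only one we know of, adapts an idea of Fill and Janson \cite{FJ}. It bounds $d_p$ in terms of $d_{p-1}$ and $d_1$, and climbs to the order $p$ in unit steps. The exponents met along the way have to be compared, which calls for a study of their monotonicity and a separate argument whenever two of them coincide. In addition, the case $\alpha=1$ rests on an asymptotic analysis of quantile functions, and the case $\alpha=2$ on Fourier distances and a second induction.

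Our purpose is to prove the same result without these steps. The main point is that, for $p>1$ and every $\alpha$,
\begin{equation}\label{key}
d_p(\mu_t,\mu_\infty)\le e^{t\vphi(p)}d_p(\bar\mu_0,\mu_\infty)
+2^{p-1}\int_0^t e^{(t-s)\vphi(p)}\,d_1(\mu_s,\mu_\infty)\,ds,
\end{equation}
where $\vphi(p)=(\E[L^p+R^p]-1)/p$. To obtain it, we bound the moment of order $p-1$ by the moment of order $p$ itself and take a $p$-th root, which makes the inequality linear. It then suffices to estimate $d_1$. For $\alpha<2$ this is a first or second moment computation, once dominated convergence has shown that the relevant difference is centered when $\alpha=1$. For $\alpha=2$ it is Lindeberg's replacement argument.

The individual tools are not new. The estimate for a single collision, by the quantile coupling and the splitting inequality \eqref{split}, is the one that starts the proof of \cite[Proposition 5.3]{BP}, where the inequality is taken from \cite{MT}. Closing a moment inequality by H\"older's inequality is a familiar device in kinetic theory; see \cite{Bob,MT} for moment estimates of this kind. Convexity of a distance is combined with the evolution equation in a similar way in \cite{BM,BC}. The argument in Section~\ref{sec:two} goes back to Lindeberg \cite{Lin}, and its smoothing step is a weak form of the comparison between Wasserstein and Zolotarev distances; see Rio \cite{Rio}. We use no result of \cite{BP}. The sufficient conditions for $d_p(\bar\mu_0,\mu_\infty)<\infty$ given in \cite[Theorem 3.7]{BP} are a separate matter, which we do not revisit.

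Section~\ref{sec:prel} recalls the representation of the solution and describes the steady states. The results are stated in Section~\ref{sec:results}, first for $\alpha<2$ and then for $\alpha=2$. Sections~\ref{sec:low}--\ref{sec:two} contain the proofs.

\section{Preliminary results}\label{sec:prel}

The collision coefficients are always subject to the following condition.

\medskip
\noindent{\bf Assumption $(H_0)$:} {\it $L,R\ge0$, and the numbers $\alpha\in(0,2]$ and $p>\alpha$ satisfy}
\[
\E[L^\alpha+R^\alpha]=1,\qquad \E[L^p+R^p]<1 .
\]

For $q>0$ we write
\[
\CS(q):=\E[L^q+R^q]-1,\qquad \vphi(q):=\CS(q)/q .
\]
The function $\CS$ is convex and $\CS(\alpha)=0>\CS(p)$. Hence $\vphi(q)<0$ for $\alpha<q\le p$, and $(H_0)$ remains true when $p$ is replaced by any such $q$. The further hypothesis $\P\{L>0\}+\P\{R>0\}>1$ of \cite{BP} will not be needed.

\subsection{Probabilistic representation of the solution}
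Equation \eqref{eq} is understood as an equation for characteristic functions. Integration in time gives Duhamel's formula
\begin{equation}\label{duhamel}
\mu_t=e^{-t}\bar\mu_0+\int_0^t e^{s-t}\,Q^+(\mu_s,\mu_s)\,ds .
\end{equation}

Build an array of weights $(\beta_{j,n})_{1\le j\le n}$ as follows. Start from $\beta_{1,1}=1$. To pass from row $n$ to row $n+1$, pick one entry $b$ uniformly at random and replace it by the two entries $L_nb$ and $R_nb$, where $(L_n,R_n)$ is a copy of $(L,R)$. All the choices and copies are independent. Let $N_t$ be independent of the array, with $\P\{N_t=n\}=e^{-t}(1-e^{-t})^{n-1}$ for $n\ge1$. The next statement is the probabilistic form of Wild's series.

\begin{proposition}[{\cite[Proposition 1]{BLM}}]\label{rep}
For every initial datum, \eqref{eq} has exactly one solution. If $X_1,X_2,\dots$ are i.i.d.\ with law $\bar\mu_0$ and independent of the array and of $N_t$, then $\mu_t$ is the law of $\sum_{j=1}^{N_t}\beta_{j,N_t}X_j$.
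\end{proposition}

When $t$ is fixed we abbreviate this sum to $\sum_j\beta_jX_j$. Let $\alpha\le q\le p$. By construction, passing from row $n$ to row $n+1$ multiplies $\E\sum_{j\le n}\beta_{j,n}^q$ by $1+\CS(q)/n$. Together with the binomial series, this gives the known identities \cite[Lemma 2]{BLM}
\begin{equation}\label{weights}
\E\sum_{j=1}^n\beta_{j,n}^q=\prod_{k=1}^{n-1}\Big(1+\frac{\CS(q)}{k}\Big)\le1,
\qquad \E\sum_j\beta_j^q=e^{t\CS(q)} .
\end{equation}

\subsection{Stable laws and steady states}\label{sec:steady}
The mixing law of the steady state comes from the theory of the smoothing transformation.

\begin{proposition}[\cite{DL,Liu}; see also \cite{BLM}]\label{mix}
Under $(H_0)$ there is a random variable $M\ge0$, unique in law, with $\E M=1$ and
$M\overset{d}{=}L^\alpha M_1+R^\alpha M_2$, where $M_1,M_2$ are copies of $M$ and $(L,R)$, $M_1$, $M_2$ are independent. Moreover, $\E M^{p/\alpha}<\infty$.
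\end{proposition}

Let $F_0$ be the distribution function of $\bar\mu_0$. Whenever the limits exist, put
\[
c_0^+:=\lim_{x\to+\infty}x^\alpha(1-F_0(x)),\qquad c_0^-:=\lim_{x\to-\infty}|x|^\alpha F_0(x).
\]
We now state the hypotheses of \cite{BP} on the initial datum, each with its associated stable random variable $Z$, which may be degenerate.

\medskip
\noindent{\bf Assumption $(H_1)$:}
\begin{itemize}
\item {\it If $\alpha\notin\{1,2\}$, the limits $c_0^\pm$ exist and are finite, and $\bar\mu_0$ has mean zero when $\alpha>1$.} In this case
\[
\E e^{i\xi Z}=\exp\big\{-\lambda|\xi|^\alpha\big(1-i\eta\tan(\pi\alpha/2)\operatorname{sign}\xi\big)\big\},
\]
where
\[
\lambda=\frac{\pi(c_0^++c_0^-)}{2\Gamma(\alpha)\sin(\pi\alpha/2)},\qquad
\eta=\frac{c_0^+-c_0^-}{c_0^++c_0^-}\qquad(\eta=0\text{ if }\lambda=0).
\]
\item {\it If $\alpha=1$, then $c_0^+=c_0^-=:c_0<\infty$, and $\int_{(-a,a)}x\,dF_0(x)$ has a finite limit $\gamma_0$ as $a\to\infty$.} In this case $Z=\gamma_0+Z_0$, where $\E e^{i\xi Z_0}=e^{-\pi c_0|\xi|}$.
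\item {\it If $\alpha=2$, then $\bar\mu_0$ has mean zero and finite variance $\sigma^2$.} In this case $Z$ is Gaussian with the same mean and variance.
\end{itemize}

With $M$ and $Z$ independent, define
\[
\mu_\infty:=\text{the law of }M^{1/\alpha}Z .
\]
This is the limit law of \cite[Theorems 2.2 and 2.3]{BP}, but we shall not need to know beforehand that $\mu_t$ converges to it. If $Z'$ is an independent copy of $Z$ and $a,b\ge0$, then $aZ+bZ'$ has the law of $(a^\alpha+b^\alpha)^{1/\alpha}Z$. Proposition~\ref{mix} therefore gives $Q^+(\mu_\infty,\mu_\infty)=\mu_\infty$, so $\mu_\infty$ is a constant solution of \eqref{eq}.

Now let $(X,V)$ be any coupling of $\bar\mu_0$ and $\mu_\infty$, and let $(X_j,V_j)$ be i.i.d.\ copies of it, independent of the array and of $N_t$. Applying Proposition~\ref{rep} to both initial data, we see that
\begin{equation}\label{coupling}
\Big(\sum_j\beta_jX_j,\ \sum_j\beta_jV_j\Big)\quad\text{is a coupling of $\mu_t$ and $\mu_\infty$.}
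\end{equation}

\section{Rates of convergence in Wasserstein distances}\label{sec:results}

For $q>0$, the Wasserstein distance of order $q$ is
\[
d_q(\mu,\nu):=\inf\big(\E|Y-Y'|^q\big)^{1\wedge(1/q)}\in[0,\infty],
\]
where $(Y,Y')$ ranges over the couplings of $\mu$ and $\nu$. It is non-decreasing in $q\ge1$. We use two textbook facts. First, let $F,G$ be the distribution functions of $\mu,\nu$ and let $U$ be uniform on $(0,1)$. Then the \emph{quantile coupling} $(F^{-1}(U),G^{-1}(U))$ attains the infimum for every $q\ge1$, with no moment assumption on $\mu$ or $\nu$ \cite[Theorem 2.9]{San}. Second, if $\mu$ and $\nu$ have finite first moments, then $d_1(\mu,\nu)$ is the supremum of $|\int f\,d\mu-\int f\,d\nu|$ over all $1$-Lipschitz functions $f$ \cite[Theorem 1.14]{Vil}.

As in \cite{BP}, the rates are expressed through
\[
K_r(p):=\max\{\vphi(r),\vphi(p)\},
\]
which is negative for $\alpha<r\le p$. The three theorems below together cover every $p>\alpha$.

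\subsection{Statement of the main results for $\alpha<2$}
We begin with the low orders. The following statement is due to \cite{BLM} for $\alpha\ne1$. For $\alpha=1$ it is \cite[Theorem 3.2]{BP}, with an explicit constant.

\begin{theorem}\label{thm:low}
Assume $(H_0)$, $(H_1)$ and $d_p(\bar\mu_0,\mu_\infty)<\infty$. Then, for all $t\ge0$,
\[
d_p(\mu_t,\mu_\infty)\le
\begin{cases}
d_p(\bar\mu_0,\mu_\infty)\,e^{t\CS(p)} & \text{if }\alpha<p\le1,\\[2pt]
2^{1/p}\,d_p(\bar\mu_0,\mu_\infty)\,e^{t\vphi(p)} & \text{if }1\le\alpha<p\le2 .
\end{cases}
\]
\end{theorem}

The next theorem contains \cite[Theorems 3.3 and 3.4]{BP}.

\begin{theorem}[$0<\alpha<2$]\label{thm:high}
Let $r=1$ if $\alpha<1$, and $r=2$ if $1\le\alpha<2$. Assume $(H_0)$ with $p>r$, $(H_1)$ and $d_p(\bar\mu_0,\mu_\infty)<\infty$. Then, for all $t\ge0$,
\[
d_p(\mu_t,\mu_\infty)\le d_p(\bar\mu_0,\mu_\infty)\,e^{-t|K_r(p)|}\times
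\begin{cases}
1+2^p/|\vphi(p)-\vphi(r)| & \text{if }\vphi(p)\ne\vphi(r),\\[2pt]
1+2^p\,t & \text{if }\vphi(p)=\vphi(r).
\end{cases}
\]
\end{theorem}

\begin{remark}
In the borderline cases, the bounds in \cite{BP} are printed with a prefactor $C_pt$. This cannot hold at $t=0$ unless $\bar\mu_0=\mu_\infty$, so it has to be read as $C_p(1+t)$, or restricted to $t\ge1$. The prefactor can in fact be lowered to $C_p(1+t)^{1/p}$; see Remark~\ref{rem:border}.
\end{remark}

\begin{example}
Let $L$ be uniform on $(0,1)$ and $R=1-L$. Then $\alpha=1$ and $\vphi(2)=\vphi(3)=-1/6$, so that
$d_3(\mu_t,\mu_\infty)\le(1+8t)\,e^{-t/6}\,d_3(\bar\mu_0,\mu_\infty)$.
\end{example}

\subsection{Statement of the main result for $\alpha=2$}
In this case $\mu_\infty$ has a finite absolute moment of order $p$, by Proposition~\ref{mix}. Hence $d_p(\bar\mu_0,\mu_\infty)$ is finite exactly when $\int|x|^p\,\bar\mu_0(dx)$ is.

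\begin{theorem}[$\alpha=2$]\label{thm:two}
Assume $(H_0)$ and $(H_1)$ with $\alpha=2$, and $\int|x|^p\,\bar\mu_0(dx)<\infty$. For every $r$ with $2<r\le\min\{p,3\}$ there is a finite constant $C$ such that, for all $t\ge0$,
\begin{equation}\label{rate2}
d_p(\mu_t,\mu_\infty)\le
\begin{cases}
C\,e^{-t|K_r(p)|} & \text{if }\vphi(p)\ne\vphi(r),\\[2pt]
C\,(1+t)\,e^{-t|K_r(p)|} & \text{if }\vphi(p)=\vphi(r).
\end{cases}
\end{equation}
In particular, let $\veps_p\in(0,1]$ be such that $p-\veps_p$ is an integer, and put
\[
-R_p:=\max\Big\{\vphi(p),\ \frac{\vphi(2+\veps_p)}{3p}\Big\}.
\]
Then $d_p(\mu_t,\mu_\infty)\le C'e^{-tR_p}$ for all $t\ge0$ and some finite $C'$.
\end{theorem}

The last assertion is \cite[Theorem 3.10]{BP}, with no exceptional case.

\begin{example}
Let $L=|\cos\theta|$ and $R=|\sin\theta|$, with $\theta$ uniform on $(0,2\pi)$. Then $\vphi(3)=8/(9\pi)-1/3$ and $\vphi(4)=-1/16$. For $p=4$ and $r=3$, the rate in \eqref{rate2} is $|\vphi(3)|\approx0.050$, which is twelve times $R_4$.
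\end{example}

\section{Proof of Theorem \ref{thm:low}}\label{sec:low}

When $\alpha\ge1$ we need to know that the difference of the coupled initial values is centered. The following lemma takes the place of Lemmas 3.5, 4.1 and 4.2 of \cite{BP}.

\begin{lemma}\label{center}
Assume $(H_0)$ and $(H_1)$ with $1\le\alpha<2$. If $(X,V)$ is a coupling of $\bar\mu_0$ and $\mu_\infty$ with $\E|X-V|<\infty$, then $\E[X-V]=0$.
\end{lemma}

\begin{proof}
If $\alpha>1$, both $X$ and $M^{1/\alpha}Z$ are integrable with mean zero. Let $\alpha=1$, and put $T_a(x):=\max\{-a,\min\{x,a\}\}$. Since $T_a$ is $1$-Lipschitz, dominated convergence gives
\begin{equation}\label{trunc}
\E[Y-Y']=\lim_{a\to\infty}\big(\E T_a(Y)-\E T_a(Y')\big)
\qquad\text{whenever }\E|Y-Y'|<\infty .
\end{equation}
Take $Y=M(\gamma_0+Z_0)$ and $Y'=MZ_0$. Here $Y$ has the law of $V$, $Y'$ is symmetric, and $Y-Y'=\gamma_0M$ has mean $\gamma_0$. Thus $\E T_a(V)\to\gamma_0$. On the other hand, by $(H_1)$,
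\[
\E T_a(X)=\int_{(-a,a)}x\,dF_0(x)+a\,\P\{X\ge a\}-a\,\P\{X\le-a\}\longrightarrow\gamma_0+c_0-c_0 .
\]
Now apply \eqref{trunc} to the pair $(X,V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
Let $(X,V)$ be a coupling of $\bar\mu_0$ and $\mu_\infty$ with $\E|X-V|^p<\infty$. We claim that
\[
\E\Big|\sum_j\beta_j(X_j-V_j)\Big|^p\le A\;\E|X-V|^p\;\E\sum_j\beta_j^p ,
\]
with $A=1$ if $p\le1$, and $A=2$ if $1\le\alpha<p\le2$. In the first case this is the subadditivity of $x\mapsto|x|^p$. In the second case, the summands are independent and centered conditionally on the array and on $N_t$, by Lemma~\ref{center}. The claim then follows from the von Bahr--Esseen inequality \cite{vBE}, which states that $\E|\sum Y_j|^p\le2\sum\E|Y_j|^p$ for independent centered $Y_j$ and $1\le p\le2$. (Only $p=2$ is used later, and there additivity of the variance suffices.) We conclude by \eqref{weights} and \eqref{coupling}, taking the infimum over $(X,V)$.
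\end{proof}

\section{Proof of Theorem \ref{thm:high}}\label{sec:high}

We first prove the inequality announced in the introduction. It will also serve for $\alpha=2$.

\begin{proposition}\label{prop:key}
Assume $(H_0)$ with $p>1$, $(H_1)$ and $d_p(\bar\mu_0,\mu_\infty)<\infty$. Then \eqref{key} holds for all $t\ge0$.
\end{proposition}

\begin{proof}
Write $u(t):=d_p(\mu_t,\mu_\infty)$ and $v(t):=d_1(\mu_t,\mu_\infty)\le u(t)$. Use \eqref{coupling} with an optimal pair $(X,V)$. The inequality $|\sum_{j\le n}a_j|^p\le n^{p-1}\sum_{j\le n}|a_j|^p$ and the first part of \eqref{weights} give
\[
u(t)^p\le u(0)^p\,\E N_t^{p-1}.
\]
So $u$ and $v$ are bounded on bounded intervals, and we may assume $u(0)>0$.

For $a\ge b\ge0$ the mean value theorem gives $(a+b)^p-a^p\le p(2a)^{p-1}b$. Hence, with $c:=p\,2^{p-1}$,
\begin{equation}\label{split}
(a+b)^p\le a^p+b^p+c\,(a^{p-1}b+ab^{p-1})\qquad(a,b\ge0).
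\end{equation}
Fix $s\ge0$. Let $(Y,W)$ and $(Y',W')$ be two copies of the quantile coupling of $\mu_s$ and $\mu_\infty$, independent of each other and of $(L,R)$. Put $D:=|Y-W|$ and $D':=|Y'-W'|$. Then
\[
\E D^p=u(s)^p,\qquad \E D=v(s),\qquad \E D^{p-1}\le u(s)^{p-1},
\]
the last by Jensen's inequality. Since $\mu_\infty$ is a steady state, $(LY+RY',\,LW+RW')$ is a coupling of $Q^+(\mu_s,\mu_s)$ and $\mu_\infty$. By \eqref{split}, its cost of order $p$ is at most
\begin{equation}\label{collision}
\begin{split}
\E(LD+RD')^p&\le\E[L^p+R^p]\,\E D^p+c\,\E[L^{p-1}R+LR^{p-1}]\,\E D^{p-1}\,\E D\\
&\le(1+\CS(p))\,u(s)^p+c\,u(s)^{p-1}v(s),
\end{split}
\end{equation}
where we used $\E[L^{p-1}R+LR^{p-1}]\le\E[L^p+R^p]<1$.

These couplings, and the functions $u$ and $v$, are measurable in $s$, because the quantile function of $\mu_s$ is jointly measurable in $s$ and its argument. Mix them with an optimal coupling of $\bar\mu_0$ and $\mu_\infty$, using the weights in \eqref{duhamel}. The result is a coupling of $\mu_t$ and $\mu_\infty$. Therefore $u\le w$, where $w>0$ is defined by
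\[
w(t)^p:=e^{-t}u(0)^p+\int_0^te^{s-t}\Big[(1+\CS(p))\,u(s)^p+c\,u(s)^{p-1}v(s)\Big]ds .
\]
The function $w$ is locally Lipschitz. Since $1+\CS(p)\ge0$ and $u\le w$, almost everywhere
\[
p\,w^{p-1}w'=-w^p+(1+\CS(p))\,u^p+c\,u^{p-1}v\le\CS(p)\,w^p+c\,w^{p-1}v .
\]
Dividing by $p\,w^{p-1}$ leaves the linear inequality
\[
w'\le\vphi(p)\,w+2^{p-1}v,\qquad w(0)=u(0),
\]
which integrates to \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
Theorem~\ref{thm:low}, applied at the order $r$, gives
\[
d_1(\mu_s,\mu_\infty)\le d_r(\mu_s,\mu_\infty)\le2\,d_p(\bar\mu_0,\mu_\infty)\,e^{s\vphi(r)} .
\]
Insert this in \eqref{key}, and use $\vphi(p)\le K_r(p)<0$ together with
\begin{equation}\label{integral}
\int_0^te^{(t-s)\vphi(p)+s\vphi(r)}\,ds\le e^{tK_r(p)}\times
\begin{cases}
1/|\vphi(p)-\vphi(r)| & \text{if }\vphi(p)\ne\vphi(r),\\
t & \text{if }\vphi(p)=\vphi(r).
\end{cases}
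\end{equation}
This is the stated bound.
\end{proof}

\begin{remark}\label{rem:border}
Suppose that $\vphi(p)=\vphi(r)$ in Theorem~\ref{thm:high}. The argument of \cite{BP} gives a prefactor of order $t^{1/p}$, although this is not stated there. It can be recovered as follows. Choose $q\in(r,p)$ with $q\ge p-1$. The function $\CS$ is strictly convex on $[\alpha,p]$, since otherwise $L,R\in\{0,1\}$ almost surely and $\CS$ would be constant. Hence $\vphi(q)<\vphi(r)$, and Theorem~\ref{thm:high} at the order $q$ gives $d_q(\mu_s,\mu_\infty)\le Ce^{s\vphi(p)}$. In \eqref{collision} we may thus bound $\E D^{p-1}\,\E D$ by $C^pe^{s\CS(p)}$. With $w$ redefined accordingly, $(w^p)'\le\CS(p)\,w^p+c\,C^pe^{t\CS(p)}$, and so
\[
d_p(\mu_t,\mu_\infty)\le\big(d_p(\bar\mu_0,\mu_\infty)^p+c\,C^p\,t\big)^{1/p}e^{t\vphi(p)} .
\]
\end{remark}

\section{Proof of Theorem \ref{thm:two}}\label{sec:two}

In view of Proposition~\ref{prop:key}, only $d_1$ remains to be estimated. Let $(X,V)$ be any coupling of $\bar\mu_0$ and $\mu_\infty$. By $(H_1)$ and Proposition~\ref{mix}, both $X$ and $V$ have mean zero and variance $\sigma^2$, and
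\[
A_r:=\big(\E|X|^r+\E|V|^r\big)^{1/r}<\infty .
\]
By Proposition~\ref{rep} and \eqref{weights}, $\mu_t$ also has second moment $\sigma^2$.

\begin{lemma}\label{lindeberg}
Under the assumptions of Theorem~\ref{thm:two}, for all $t\ge0$,
\[
d_1(\mu_t,\mu_\infty)\le3A_r\,e^{t\vphi(r)} .
\]
\end{lemma}

\begin{proof}
If $A_r=0$, then $\mu_t=\mu_\infty=\delta_0$, so assume $A_r>0$. Let $f$ be $1$-Lipschitz and $h>0$. Put $g(x):=\E f(x+hG)$, with $G$ standard Gaussian. Then $|g-f|\le h$ and $|g'|\le1$. Differentiating the Gaussian kernel gives
\[
g''(x)=h^{-1}\E[f'(x+hG)\,G],\qquad g'''(x)=h^{-2}\E[f'(x+hG)(G^2-1)],
\]
so that $|g''|\le1/h$ and $|g'''|\le2/h^2$. As $2<r\le3$, Taylor's formula yields
\[
\big|g(x+y)-g(x)-g'(x)y-\tfrac12g''(x)y^2\big|\le h\min\big\{|y/h|^2,|y/h|^3\big\}\le h^{1-r}|y|^r .
\]
The first two moments of $X$ and $V$ agree. Hence, for $b\ge0$ and any integrable $Y$ independent of $(X,V)$,
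\[
\big|\E g(Y+bX)-\E g(Y+bV)\big|\le h^{1-r}\,b^rA_r^r .
\]
In \eqref{coupling}, condition on the array and on $N_t$, and replace $X_j$ by $V_j$ one index at a time. Summing the errors, using \eqref{weights} and returning from $g$ to $f$, we find
\[
\Big|\int f\,d\mu_t-\int f\,d\mu_\infty\Big|\le2h+h^{1-r}A_r^r\,e^{t\CS(r)} .
\]
For $h=A_re^{t\vphi(r)}$ the right-hand side equals $3h$. Now take the supremum over $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Inserting Lemma~\ref{lindeberg} in \eqref{key} and using \eqref{integral} gives \eqref{rate2}. For the last assertion take $r=2+\veps_p$, which lies in $(2,\min\{p,3\}]$. We have $\vphi(p)\le-R_p$ and $\vphi(r)<\vphi(r)/(3p)\le-R_p$. Hence $K_r(p)\le-R_p$. If $\vphi(p)=\vphi(r)$, this inequality is strict and the factor $1+t$ is absorbed.
\end{proof}

\end{document}
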